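\documentclass[onecolumn,showpacs,showkeys,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Ex}{\mathbb{E}\,}

\begin{document}

\title{LIMITS ON THE NET POLARIZATION OF BREMSSTRAHLUNG\\AT MULTIPLE SCATTERING IN AN ANISOTROPIC MEDIUM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the dipole approximation, the net linear polarization of bremsstrahlung in a medium of anisotropy degree $N^2$ is at most $N^2/2$. We prove that this limit holds at arbitrary momentum transfers and to all orders in multiple scattering, for any thick homogeneous medium obeying three monotonicity conditions. These cover every cross-section that is a superposition of Gaussians with a common major axis, including screened Coulomb and continuous string scattering; $N^2$ is then the largest anisotropy present. The constant cannot be lowered. In Migdal's diffusion regime the entire dipole formula, with its dependence on the photon energy, is an exact upper bound at any strength of Landau-Pomeranchuk-Migdal suppression, and the polarization of soft photons never falls below $0.23N^2$. Homogeneity is essential: for every $N>0$ there is a periodic stack of independently scattering foils whose net polarization exceeds $N^2/2$.
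\end{abstract}

\pacs{41.60.-m, 61.85.+p, 78.70.-g}
\keywords{anisotropic scattering, polarized bremsstrahlung, LPM effect, exact inequalities}
\maketitle

\section{Introduction}

When a target deflects fast electrons more strongly along one transverse axis than along the other, their bremsstrahlung stays linearly polarized after integration over the emission angles. Such a beam needs no collimation, which is valuable at very high energy. Bondarenco \cite{Bond} showed that in the dipole approximation the polarization depends on the target through a single number,
\begin{equation}\label{dip}
\mathtt P_{\rm dip}=\frac{N^2}{2}\,\frac1{1+\frac{3x_\omega^2}{4(1-x_\omega)}},\qquad
N^2=\frac{\overline{q_2^2}-\overline{q_1^2}}{\overline{q_2^2}+\overline{q_1^2}},
\end{equation}
where $x_\omega$ is the photon energy fraction and $\overline{q_j^2}$ are the mean square momentum transfers along the principal axes. In particular, it cannot exceed $N^2/2$.

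The derivation of (\ref{dip}) requires the momentum acquired over a photon formation length to be much smaller than the electron mass. At high energy this fails, and the Landau-Pomeranchuk-Migdal (LPM) effect sets in \cite{LP,Migdal}. It is not evident that the limit survives. Multiple scattering suppresses the two polarization components unequally, and suppression of the weaker one raises the polarization.

The all-order theory reduces the spectrum to a two-dimensional Schr\"odinger equation with an imaginary potential \cite{Zakh1,Zakh2,BK,AMY}, and it has been applied to anisotropic media. Hauksson and Iancu \cite{HI} obtained polarized splitting rates for massless gluons in the diffusion approximation. Barata, Salgado and Silva \cite{BSS} treated massive quark pairs in the same approximation. Closest to our problem is the work of Hauksson and Gale \cite{HG}, who computed the photon polarization numerically for a model plasma kernel, to first order in its anisotropy. Non-dipole polarization of collimated radiation from thin crystals was studied in \cite{Fomin}. To our knowledge, no limit on the net polarization has been established in the LPM regime.

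Here we establish such limits, with no expansion in the density, the momentum transfer or the anisotropy. Sec.~\ref{sec:basic} sets up the all-order spectrum. Sec.~\ref{sec:main} proves the limit $N^2/2$, and Sec.~\ref{sec:string} applies it to atomic strings. Sec.~\ref{sec:diff} gives two-sided bounds at all photon energies in the diffusion regime. Sec.~\ref{sec:stack} shows how a stratified target breaks the limit, and Sec.~\ref{sec:sum} collects the conclusions.

\section{Basic relations (independent scattering conditions)}\label{sec:basic}

\subsection{Polarized spectrum to all orders in scattering}

An ultra-relativistic electron of energy $E$ and mass $m$ is deflected through small angles by independent localized scatterers, and emits a photon of energy $x_\omega E$ (we put $\hbar=c=1$). Let $d\Gamma(\bm q)$ be the number of collisions per unit length with transverse momentum transfer $\bm q$. We take it to be even in $q_1$ and in $q_2$, so that the axes 1, 2 are the principal axes of polarization. The depth $z$ is measured in units of the formation length $l=2E(1-x_\omega)/(x_\omega m^2)$. The medium enters through
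\begin{equation}\label{V}
V(\bm b)=l\int d\Gamma(\bm q)\left[1-\cos(\bm q\cdot\bm b/m)\right],\qquad \bm b=r(\cos\phi,\sin\phi).
\end{equation}
This function is continuous, non-negative, even in $b_1$ and $b_2$, and $\mathcal O(r^2)$ at infinity. We assume that the single-scattering yield is finite, $\int d^2b\,VK_1^2(r)<\infty$, where $K_\nu$ denotes the Macdonald function. Any nonzero $V$ with these properties will be admitted, whether or not it has the form (\ref{V}).

Put $H=1-\Delta$, $G=H^{-1}$, $(f,g)=\int d^2b\,fg$, and
\begin{equation}
\psi_0=\frac{K_0(r)}{2\pi}=G\delta,\qquad
\psi_1=\frac{K_1(r)}{2\pi}\cos\phi=-G\partial_1\delta,\qquad
\psi_2=\frac{K_1(r)}{2\pi}\sin\phi=-G\partial_2\delta .
\end{equation}
The angle-integrated spectrum of photons polarized along the axis $j=1,2$ is
\begin{gather}
x_\omega\frac{dW_j}{dx_\omega}=2\alpha\left\{4(1-x_\omega)\mathcal T_j+x_\omega^2(\mathcal T_0+\mathcal T_1+\mathcal T_2)\right\},\label{spec}\\
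\mathcal T_a=\int dz\,\big(\psi_a,V(z)\psi_a\big)-\mathrm{Re}\iint_{z'<z}dz\,dz'\,\big(V(z)\psi_a,\,U(z,z')V(z')\psi_a\big),\label{calT}
\end{gather}
where $\partial_zU=-[iH+V(z)]U$ and $U(z',z')=1$.

Summed over $j$, these are Eqs.~(4), (9), (10) of Ref.~\cite{Zakh2} in rescaled variables. The division between polarizations is fixed by the emission vertex. Its helicity-conserving part weights the components along and across the polarization vector by $(2-x_\omega)^2$ and $x_\omega^2$ \cite{HG}. Its helicity-flip part, which gives $\mathcal T_0$, does not depend on the direction of linear polarization. All our results are exact consequences of (\ref{spec}), (\ref{calT}).

\subsection{Thick homogeneous medium}

If $V$ does not depend on $z$, the value of $\mathcal T_a$ per unit depth is
\begin{equation}\label{T}
T_a=\mathrm{Re}\,(\psi_a,V\Psi_a),\qquad \Psi_a=\psi_a+\chi_a,\qquad \chi_a=i(H-iV)^{-1}V\psi_a .
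\end{equation}
The net polarization, counted positive along the axis 2, equals
\begin{equation}\label{P}
\mathtt P_{\rm net}=\frac{\mathtt P_0}{1+\frac{x_\omega^2}{2(1-x_\omega)}\left(1+\frac{T_0}{T_1+T_2}\right)},\qquad
\mathtt P_0=\frac{T_2-T_1}{T_2+T_1}.
\end{equation}
To recover the dipole approximation, drop $\chi_a$ and expand the cosine in (\ref{V}). The integrals $\int_0^\infty r^3K_0^2dr=\frac13$ and $\int_0^\infty r^3K_1^2dr=\frac23$ then give $T_0:T_1:T_2=1:(1-\frac12N^2):(1+\frac12N^2)$, and (\ref{P}) becomes (\ref{dip}).

The Feynman-Kac formula gives $|(H-iV)^{-1}f|\le G|f|$. Since $V\psi_a$ is square integrable and decreases exponentially, $\chi_a$ is bounded and decreases exponentially. Therefore $V\Psi_a$ is square integrable, and $\chi_a=iGV\Psi_a$ is continuous. These facts justify the interchanges of integrations below.

Write $\Psi_a=u_a+iv_a$, $(f,g)_V=(f,Vg)$ and $\|f\|_V^2=(f,f)_V$. Then
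\begin{equation}\label{uv}
\psi_a=u_a+GVv_a,\qquad v_a=GVu_a,
\end{equation}
and the symmetry of $G$ yields
\begin{equation}\label{norm}
T_a=(\psi_a,u_a)_V=\|u_a\|_V^2+\|v_a\|_V^2 .
\end{equation}
A similar passage from a complex equation to a positive real form is used for lossy composites \cite{CG}.

\begin{description}
\item[Lemma 1.] For $j=1,2$ one has $|\Psi_j|\le|\psi_j|$. For any two media $V$, $\tilde V$,
\begin{equation}\label{Lip}
|T_j-\tilde T_j|\le\int d^2b\,|V-\tilde V|\,\psi_j^2 .
\end{equation}
\end{description}
\emph{Proof.} In the half-plane $b_j>0$ we have $(H-iV)\Psi_j=0$, so $H|\Psi_j|\le0$ by Kato's inequality \cite{Kato}. There also $\psi_j>0$ and $H\psi_j=0$. The difference $|\Psi_j|-\psi_j$ is at most $|\chi_j|$, which vanishes at infinity and, by parity, on the line $b_j=0$. The maximum principle gives the first claim.

Next, multiply $\Psi_j=\psi_j+iGV\Psi_j$ by $\tilde V\tilde\Psi_j$ and integrate. Subtracting the same relation with the two media exchanged, we get $T_j-\tilde T_j=\mathrm{Re}\,\big(\tilde\Psi_j,(V-\tilde V)\Psi_j\big)$. This implies (\ref{Lip}). $\square$

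\section{Polarization limit for a homogeneous medium}\label{sec:main}

\subsection{Anisotropy degree beyond the dipole approximation}

Second moments alone cannot control the polarization. Add $\epsilon(1-e^{-\lambda r^2})$ to $V$, with $\lambda\to\infty$, $\epsilon\lambda\to\infty$ and $\epsilon\ln\lambda\to0$. These rare hard collisions make the second moments isotropic, while by (\ref{Lip}) they leave $T_1$ and $T_2$ unchanged in the limit. The anisotropy must therefore be measured at each scale.

By its symmetry, $V$ is a function of $r$ and $\sigma=\sin^2\phi$. For $0\le n\le1$ let
\begin{equation}
Q=1-n\cos2\phi=1-n+2n\sigma .
\end{equation}
We impose three conditions:
\begin{itemize}
\item[(A)] $V$ is non-decreasing in $\sigma$;
\item[(B)] $V/Q$ is non-increasing in $\sigma$;
\item[(C)] $V/r^2$ is non-increasing, and $r^6V$ is non-decreasing, in $r$.
\end{itemize}
Condition (A) makes the axis 2 the preferred direction at all scales. Condition (B) limits the anisotropy, and we define $N^2$ as the least $n$ for which it holds. Condition (C) excludes sharp radial structure.

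A Gaussian cross-section with variances $0\le s_1\le s_2$ along the two axes gives
\[
V=F\big(r^2[s_1+(s_2-s_1)\sigma]\big),\qquad F(y)\propto1-e^{-y/2m^2}.
\]
Here $F$ increases and $F(y)/y$ decreases, so (A)--(C) hold whenever $n\ge(s_2-s_1)/(s_2+s_1)$. The conditions are preserved under addition. Hence they hold for \emph{every superposition of Gaussians with a common major axis}, with $n$ the largest anisotropy among the components. If all components have the same anisotropy, $N^2$ coincides with the value in (\ref{dip}).

\begin{description}
\item[Theorem 1.] Under conditions (A)--(C),
\begin{equation}\label{main}
|\mathtt P_0|\le\frac{N^2}2,\qquad
|\mathtt P_{\rm net}|\le\frac{N^2}{2}\,\frac1{1+\frac{x_\omega^2}{2(1-x_\omega)}} .
\end{equation}
\end{description}

The proof maps the problem for one polarization onto that for the other. Let $\av{\cdot}$ denote the average over $\phi$ at fixed $r$. Put $n=N^2$ and
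\begin{equation}\label{M}
c=\frac n{2-n},\qquad R=\frac{2+n}{2-n}=1+2c,\qquad
Mf=2\av{(\cos\phi-c\cos3\phi)f}\sin\phi .
\end{equation}
Note that $M\psi_1=\psi_2$. We need one azimuthal and one radial estimate. Both use the following consequence of (A) and (B): at fixed $r$, for $0<\sigma'<\sigma$,
\begin{equation}\label{ratio}
1\le\frac{V(\sigma)}{V(\sigma')}\le\frac{Q(\sigma)}{Q(\sigma')}\le\frac{\sigma}{\sigma'} .
\end{equation}
The denominators are positive. Indeed, $\sigma V(r,1)\le V(r,\sigma)\le V(r,1)$, and by (C) the function $V(r,1)$ has no zeros at $r>0$.

\subsection{Azimuthal estimate}

\begin{description}
\item[Lemma 2.] For real $f$, $\|Mf\|_V^2\le R\|f\|_V^2$.
\end{description}
\emph{Proof.} We have
\[
\cos\phi-c\cos3\phi=\frac{2Q\cos\phi}{2-n},\qquad \av{Q(1-\sigma)}=\frac{2-n}4,\qquad \av{Q\sigma}=\frac{2+n}4 .
\]
Thus $Mf=\sin\phi\,\av{Qf\cos\phi}/\av{Q(1-\sigma)}$. With $g=V/Q$, the Schwarz inequality gives
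\[
\av{V(Mf)^2}\le\frac{\av{Q\sigma g}\av{Q(1-\sigma)/g}}{\av{Q(1-\sigma)}^2}\av{Vf^2}.
\]
It remains to show that
\[
\av{Q\sigma g}\av{Q(1-\sigma)/g}-\av{Q\sigma}\av{Q(1-\sigma)}\le0 .
\]
Write the left side as a double average over $\sigma$ and $\sigma'$, and combine each pair $\sigma>\sigma'$ with its transpose. With $y=g(\sigma)/g(\sigma')$, the integrand becomes
\[
Q(\sigma)Q(\sigma')\,(1-y)\left[\frac{\sigma'(1-\sigma)}y-\sigma(1-\sigma')\right].
\]
By (\ref{ratio}), $\sigma'/\sigma\le y\le1$. The bracket is therefore at most $\sigma(\sigma'-\sigma)<0$. $\square$

\subsection{Radial estimate}

On the azimuthal harmonic of order $\nu$, the operator $H$ acts as $H_\nu=1-\partial_r^2-r^{-1}\partial_r+\nu^2/r^2$.

\begin{description}
\item[Lemma 3.] Let $f$ be real, $\|f\|_V<\infty$, and $h=2\av{f\sin\phi}$. Let $k(r)$ be real, bounded and exponentially decreasing. Suppose that for $r>0$ the functions $H_1h$ and $H_3k$ are equal and locally square integrable. Then
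\[
\|h\cos\phi-ck\cos3\phi\|_V^2\le R\|f\|_V^2 .
\]
\end{description}
\emph{Proof.} Introduce the radial weight $B(r)=1/(4\av{\sigma/V})$ and the norm $\|h\|_B^2=\int d^2b\,Bh^2$. The Schwarz inequality gives $Bh^2\le\av{Vf^2}$, so
\begin{equation}\label{hB}
\|h\|_B\le\|f\|_V .
\end{equation}
Also $\|k\|_B<\infty$, because $B\le V(r,1)/2$.

\emph{Step 1: $\|k\|_B\le\|h\|_B$.} Use the variable $t=\ln r$, and denote $t$-derivatives by primes. The weight in this variable is $w=r^2B$. The function $B$ inherits (C) from $V$, whence $|w'|\le4w$.

For $d=h-k$ the hypothesis gives $r^2H_1d=8k$ and $r^2H_3d=8h$. The half-sum of these equations is
\[
-d''+(5+r^2)d=4(h+k).
\]
We apply a weighted estimate of Agmon's type \cite{Agmon}. Multiply by $w\eta^2d$, where $0\le\eta(t)\le1$ is smooth with compact support, and integrate by parts. Completing the square,
\[
w\eta^2d'^2+(w\eta^2)'dd'\ge-w\Big(\eta'+\frac{\eta w'}{2w}\Big)^2d^2\ge-w\,(2\eta+|\eta'|)^2d^2 .
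\]
Therefore
\[
4\int dt\,w\eta^2(h^2-k^2)\ge\int dt\,w\left[5\eta^2-(2\eta+|\eta'|)^2\right]d^2 .
\]
Let $\eta\to1$ pointwise, with $\sup|\eta'|\to0$. The right side tends to $\int dt\,wd^2\ge0$, which completes this step.

By (\ref{hB}), it now suffices to bound $I=\|h\cos\phi-ck\cos3\phi\|_V^2$ by $(1+2c)\|h\|_B^2$. We use the identity
\begin{equation}\label{VB}
V(\sigma)=4B\av{\sigma'\,V(\sigma)/V(\sigma')}',
\end{equation}
where the prime on the bracket marks the average over $\sigma'$.

\emph{Step 2: $c\le\frac13$.} By (\ref{ratio}) and the convexity of $1/Q$,
\[
\frac{V(\sigma)}{V(\sigma')}\le\frac{Q(1)}{Q(\sigma')}\le1+\frac{4c}{1-c}(1-\sigma').
\]
Since $\av{\sigma}=\frac12$ and $\av{\sigma(1-\sigma)}=\frac18$, Eq.~(\ref{VB}) gives $V\le2B/(1-c)$. Hence
\[
I\le\frac{\|h\|_B^2+c^2\|k\|_B^2}{1-c}\le\frac{1+c^2}{1-c}\|h\|_B^2 .
\]
The last coefficient is at most $1+2c$, because $(1+2c)(1-c)-(1+c^2)=c(1-3c)\ge0$.

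\emph{Step 3: $\frac13\le c\le1$.} Eqs.~(\ref{ratio}) and (\ref{VB}) give $V\le4B\rho$, where
\[
\rho=\av{\max(\sigma,\sigma')}'=\frac12+\frac{\sin\theta-\theta\cos\theta}{2\pi},\qquad \theta=2\phi\in[0,\pi].
\]
The moments $\pi^{-1}\int_0^\pi\rho\cos\nu\theta\,d\theta$ for $\nu=0,1,2,3$ equal $\frac12+\frac2{\pi^2}$, $-\frac18$, $\frac2{9\pi^2}$, $0$. Consequently,
\[
4\av{\rho\cos^2\phi}=\frac34+\frac4{\pi^2},\qquad
-4\av{\rho\cos\phi\cos3\phi}=\frac14-\frac4{9\pi^2},\qquad
4\av{\rho\cos^23\phi}=1+\frac4{\pi^2}.
\]
All three are positive, so Step 1 yields $I\le C(c)\|h\|_B^2$ with
\[
C(c)=\frac34+\frac4{\pi^2}+2c\Big(\frac14-\frac4{9\pi^2}\Big)+c^2\Big(1+\frac4{\pi^2}\Big).
\]
This function is convex, and
\[
C(\tfrac13)=\frac{37}{36}+\frac{112}{27\pi^2}<\frac53,\qquad C(1)=\frac94+\frac{64}{9\pi^2}<3 ,
\]
the second inequality being $\pi^2>256/27$. Thus $C(c)\le1+2c$ on the whole interval. $\square$

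\subsection{Proof of Theorem 1. Attainability of the limit}

The transpose of $M$ is $M^Tf=2\av{f\sin\phi}(\cos\phi-c\cos3\phi)$. Define
\[
\hat v=GM^TVu_2,\qquad \hat u=\psi_1-GM^TVv_2 .
\]
Both functions have the form $h\cos\phi-ck\cos3\phi$ required in Lemma 3. For $\hat v$, put $F=2\av{Vu_2\sin\phi}$. Then $k=H_3^{-1}F$, and by (\ref{uv}) $h=H_1^{-1}F=2\av{v_2\sin\phi}$. For $\hat u$, put $F=-2\av{Vv_2\sin\phi}$. Then $k=H_3^{-1}F$ and $h=K_1/2\pi+H_1^{-1}F=2\av{u_2\sin\phi}$.

In each case $H_1h=H_3k=F$ for $r>0$. The function $k$ is bounded and decreases exponentially, since $F$ is square integrable in the plane and decreases exponentially. Lemma 3 gives
\begin{equation}\label{hat}
\|\hat v\|_V^2\le R\|v_2\|_V^2,\qquad \|\hat u\|_V^2\le R\|u_2\|_V^2 .
\end{equation}

Now insert $\psi_2=M\psi_1=M(u_1+GVv_1)$ into $T_2=(\psi_2,u_2)_V$. Likewise insert $\psi_1=\hat u+GM^TVv_2$ into $T_1=(\psi_1,u_1)_V$, and use $GVu_1=v_1$. This gives two exact identities:
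\begin{equation}\label{ident}
T_2=(Mu_1,u_2)_V+(v_1,\hat v)_V,\qquad T_1=(u_1,\hat u)_V+(Mv_1,v_2)_V .
\end{equation}
By Lemma 2, (\ref{hat}) and (\ref{norm}), each right side is at most
\[
\sqrt R\,\big(\|u_1\|_V\|u_2\|_V+\|v_1\|_V\|v_2\|_V\big)\le\sqrt{RT_1T_2}.
\]
Hence $T_2\le RT_1$ and $T_1\le RT_2$, which means $|\mathtt P_0|\le n/2$. The second inequality in (\ref{main}) follows from (\ref{P}) and $T_0\ge0$. $\square$

The constant $N^2/2$ is approached for soft photons in the dipole limit, so it is best possible. The factor depending on $x_\omega$ cannot be improved on the basis of (A)--(C) either. Take $V=\lambda Q\min(r^2/\epsilon^2,1)$. As $\lambda\to0$, $T_2/T_1\to R$. If then $\epsilon\to0$, the sum $(T_1+T_2)/\lambda$ grows logarithmically while $T_0/\lambda$ stays bounded, so (\ref{main}) is saturated. We do not claim that this last $V$ derives from a positive cross-section.

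Theorem 1 also holds in the presence of the dielectric effect. That effect replaces $H$ by $\mu^2-\Delta$ with $\mu>1$, which amounts to a dilation and a rescaling of $V$. Conditions (A)--(C) are invariant under both.

\section{The case of scattering on atomic strings}\label{sec:string}

Consider the target proposed in \cite{Bond}: atomic rows inclined at a small angle to the beam, which lies in a common plane with the rows and the axis 1. We treat the rows as independent and neglect the change of their orientation relative to the electron. We also take the time of passage through one row to be short compared with the formation time. The continuous potential of a row then gives
\[
d\Gamma_s\propto\frac{\delta(q_1)\,d^2q}{(q_2^2+r_{\rm a}^{-2})^2},
\]
where $r_{\rm a}$ is the screening radius. Scattering on individual nuclei is modeled by the isotropic law $d\Gamma_c\propto d^2q/(\bm q^2+r_{\rm a}^{-2})^2$.

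Since $(y+r_{\rm a}^{-2})^{-2}=\int_0^\infty s\,e^{-s(y+r_{\rm a}^{-2})}ds$, both laws are superpositions of Gaussians. Thus $V=V_c(r)+V_s(b_2)$ obeys (A)--(C) with $n=1$. In this model \emph{the net polarization never exceeds $\frac12$}, at any electron energy and any proportion of the two components.

A smaller limit follows because large $r$ contribute little. Let $A=\lim_{b_2\to0}V_s/b_2^2$. The function $V_s$ is concave in $b_2^2$, so $\partial_\sigma V_s\le V_s/\sigma\le Ar^2$, and
\[
\partial_\sigma\ln V\le\frac{Ar^2}{V_c+\sigma Ar^2}.
\]
The ratio $r^2/V_c$ increases with $r$. Condition (B) therefore holds in any disc $r\le r_0$ with
\begin{equation}\label{n0}
n=\frac{Ar_0^2}{Ar_0^2+2V_c(r_0)} .
\end{equation}
To logarithmic accuracy this is the ratio of second moments in (\ref{dip}), with the Coulomb logarithm cut off at $q\sim m/r_0$.

Let $\tilde V=V$ in the disc and $\tilde V=(r/r_0)^2V(r_0,\sigma)\ge V$ outside it. Then $\tilde V$ obeys (A)--(C) with the value (\ref{n0}). Theorem 1 for $\tilde V$ and Eq.~(\ref{Lip}) give
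\begin{equation}
|T_2-T_1|\le\frac n2(T_1+T_2)+\Big(1+\frac n2\Big)\frac{V(r_0,1)}{2\pi r_0^2}\int_{r_0}^\infty r^3K_1^2(r)\,dr .
\end{equation}
The remainder is of order $V(r_0,1)e^{-2r_0}$, whereas $n$ depends on $r_0$ only logarithmically for $r_0\ll mr_{\rm a}$.

\section{Polarization in the diffusion regime}\label{sec:diff}

In Migdal's approximation \cite{Migdal}, each collision transfers a small momentum, while the momentum accumulated over a formation length is arbitrary. Then
\begin{equation}\label{HO}
V=\beta_1b_1^2+\beta_2b_2^2,\qquad \beta_j=\frac l{2m^2}\int d\Gamma\,q_j^2,\qquad \beta_{1,2}=\beta(1\mp n),
\end{equation}
and $n=N^2$ is exactly the parameter in (\ref{dip}). The dipole regime is $\beta\ll1$, and strong LPM suppression is $\beta\gg1$.

\begin{description}
\item[Theorem 2.] For the potential (\ref{HO}), at all $\beta>0$ and all photon energies,
\begin{equation}\label{two}
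\frac{0.23\,N^2}{1+\frac{x_\omega^2}{1-x_\omega}}\;\le\;\mathtt P_{\rm net}\;\le\;\frac{N^2}{2}\,\frac1{1+\frac{3x_\omega^2}{4(1-x_\omega)}} .
\end{equation}
Moreover,
\begin{equation}\label{low}
\frac{T_2}{T_1}\ge\frac{(1+N^2)^{1/4}}{(1-N^2/2)^{1/2}} .
\end{equation}
\end{description}

\subsection{The rates as averages of one concave function}

From (\ref{T}), $T_0=\mathrm{Im}\,\chi_0(0)$ and $T_j=\mathrm{Im}\,\partial_j\chi_j(0)$. Write $(H-iV)^{-1}=\int_0^\infty dt\,e^{-t(H-iV)}$ and use the oscillator kernel, as in \cite{Zakh1,HI,BSS}. The vacuum terms are real, and we obtain
\begin{equation}\label{Mehler}
8\pi T_j=\int_0^\infty\frac{dt}{t^2}e^{-t}\,\mathrm{Im}(f_1f_2f_j^2),\qquad
8\pi T_0=2\int_0^\infty\frac{dt}{t}e^{-t}\,\mathrm{Im}(f_1f_2),
\end{equation}
where
\[
f_j^2=\frac{2t\sqrt{-i\beta_j}}{\sinh(2t\sqrt{-i\beta_j})}=\prod_{k=1}^\infty\frac1{1-i\beta_ja_kt^2},\qquad a_k=\frac4{\pi^2k^2}.
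\]

Such products are characteristic functions of sums of gamma variables \cite{BPY}. Let $\xi_p=\sum_ka_k\gamma_k$, where the $\gamma_k$ are independent with density $\gamma^{p-1}e^{-\gamma}/\Gamma(p)$. With independent $\xi_{1/2}$, $\xi_{1/2}'$, $\xi_1$, define
\[
X=\beta_1\xi_{1/2}+\beta_2\xi'_{1/2},\qquad Y_s=X+s\,\xi_1 .
\]
Then $f_1f_2=\Ex e^{it^2X}$ and $f_1f_2f_j^2=\Ex e^{it^2Y_{\beta_j}}$, where $\mathbb E$ is the expectation. Introduce
\[
\Phi(y)=\int_0^\infty dt\,e^{-t}\,\frac{\sin yt^2}{t^2},\qquad \tau(s)=\Ex\Phi(Y_s).
\]
Integration by parts gives
\begin{equation}\label{parts}
2y\Phi'(y)-\Phi(y)=\int_0^\infty dt\,e^{-t}\,\frac{\sin yt^2}{t}\ge0 .
\end{equation}
The sign follows on substituting $t^2=s$, since $\sin ys$ is then integrated against a positive decreasing function. Eq.~(\ref{Mehler}) becomes
\begin{equation}\label{Tprob}
8\pi T_j=\tau(\beta_j),\qquad 8\pi T_0=4\Lambda-2\tau(0),\qquad \Lambda=\Ex[X\Phi'(X)].
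\end{equation}

For a standard normal variable $g$ and $\zeta>0$, we have $e^{-\zeta t^2}=\Ex\cos(gt\sqrt{2\zeta})$. Hence $\int_0^\infty e^{-t-\zeta t^2}dt=\Ex(1+2\zeta g^2)^{-1}$. Continuing to $\zeta=-iy$ and taking the real part,
\[
\Phi'(y)=\Ex\frac1{1+4y^2g^4}.
\]
So $\Phi$ is increasing and concave, with $\Phi(0)=0$. In particular $y\Phi'\le\Phi$, and $\Lambda\le\tau(0)$.

We need one identity. For a random variable $Y\ge0$ and an independent unit exponential variable $\varepsilon$, let
\[
L_Y(s)=\sum_k\Ex\big[\Phi(Y+sa_k\varepsilon)-\Phi(Y)\big].
\]
This function of $s$ is increasing and concave, and vanishes at $s=0$. If $Y$ is the sum of $s\xi_p$ and an independent non-negative variable, then
\begin{equation}\label{bias}
\Ex[s\xi_p\,\Phi'(Y)]=p\,L_Y(s).
\end{equation}
Indeed, multiplying the density of $\gamma_k$ by $\gamma_k/p$ gives the density of $\gamma_k+\varepsilon$. The $k$-th term on the left thus equals $p\,sa_k\Ex\Phi'(Y+sa_k\varepsilon)$. Integration by parts in $\varepsilon$ turns it into the $k$-th term on the right.

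\subsection{Upper bound}

Let $D_j=\tau(\beta_j)-\tau(0)$ and $D=D_1+D_2$. The function $\tau(s)-\tau(0)$ is increasing and concave, so $D_1\le D_2$ and $\beta_1D_2\le\beta_2D_1$. Therefore
\begin{equation}\label{diffT}
0\le8\pi(T_2-T_1)=D_2-D_1\le nD .
\end{equation}
Increments of a concave function are subadditive. Applied to the terms of the sum $\beta_j\xi_1$, this gives $D_j\le L_X(\beta_j)$. By (\ref{bias}), $2\Lambda=L_X(\beta_1)+L_X(\beta_2)\ge D$. Using (\ref{Tprob}) and $\tau(0)\ge\Lambda$,
\begin{equation}\label{sums}
8\pi(T_1+T_2)=2\tau(0)+D\ge2D,\qquad 8\pi(T_0+T_1+T_2)=4\Lambda+D\ge3D .
\end{equation}
Substitution of (\ref{diffT}) and (\ref{sums}) into (\ref{P}) gives the upper bound in (\ref{two}). It is attained at every $x_\omega$ as $\beta\to0$.

\subsection{Lower bound}

Fix $s>0$ and write $L=L_{Y_s}$. By (\ref{bias}), $s\tau'(s)=L(s)$. By (\ref{parts}), (\ref{bias}) and the concavity of $L$,
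\[
\tau(s)\le2\Ex[Y_s\Phi'(Y_s)]=L(\beta_1)+L(\beta_2)+2L(s)\le2L(\beta)+2L(s).
\]
Since $L(\beta)\le L(s)\max(1,\beta/s)$, this means
\[
\frac{\tau'(s)}{\tau(s)}\ge\frac1{2[s+\max(s,\beta)]}.
\]
Integration from $\beta_1$ to $\beta_2$ proves (\ref{low}).

The logarithm of the right side of (\ref{low}) is $\int_0^ndy\,[(4-2y)^{-1}+(4+4y)^{-1}]$. By the Schwarz inequality the integrand is at least $\frac13(\frac1{\sqrt2}+\frac12)^2>0.48$. Hence
\[
\mathtt P_0=\tanh\Big(\frac12\ln\frac{T_2}{T_1}\Big)\ge\tanh(0.24n)\ge n\tanh0.24\ge0.23n .
\]
Finally, $8\pi T_0\le2\tau(0)\le8\pi(T_1+T_2)$, and (\ref{P}) gives the lower bound in (\ref{two}). Theorem 2 is proved. $\square$

The coefficient $0.23$ is close to optimal. As $\beta\to\infty$ one may replace $\Phi(y)$ by $\sqrt{\pi y/2}$, so that $T_{2,1}\propto\Ex\sqrt{(1\mp n)\xi_{1/2}+(1\pm n)\xi_{3/2}}$ with independent summands. Expansion in $n$ gives $\mathtt P_0=n/4+\mathcal O(n^3)$. The bound (\ref{low}) reproduces this first-order term.

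\section{Exceeding the limit with a stratified target}\label{sec:stack}

Interference in the unpolarized spectrum of structured targets is well known \cite{Zakh2,BKstr,BS}. We show that it can also raise the net polarization above $N^2/2$.

Take $K$ identical thin foils at the spacing $\ell$, in units of $l$, and neglect dielectric effects. Each foil gives an independent Gaussian deflection with $\overline{q_{1,2}^2}=2\lambda m^2(1\mp n)$. Thus $V(z)=\lambda r^2Q\sum_k\delta(z-k\ell)$, and the anisotropy degree is $N^2=n$ at all scales.

\begin{description}
\item[Theorem 3.] Let $0<N\le1$ and
\begin{equation}\label{ell}
0<\ell<\frac{2\pi N^2}{N^2+\sqrt{4-N^4}} .
\end{equation}
For every sufficiently large $K$, and then every sufficiently small $\lambda>0$, one has $(\mathcal T_2-\mathcal T_1)/(\mathcal T_2+\mathcal T_1)>N^2/2$. Hence $\mathtt P_{\rm net}>N^2/2$ for small enough $x_\omega$ at these values of $\ell$, $K$, $\lambda$.
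\end{description}
\emph{Proof.} Put $S=e^{-\lambda r^2Q}$ and $U=e^{-iH\ell}$. For thin foils, Eq.~(\ref{calT}) reads
\[
\mathcal T_j=K\big(\psi_j,(1-S)\psi_j\big)-\mathrm{Re}\sum_{k>k'}\big((1-S)\psi_j,\,U(SU)^{k-k'-1}(1-S)\psi_j\big).
\]
As $\lambda\to0$, $S\to1$ strongly, and $(1-S)\psi_j/\lambda\to g_j=r^2Q\psi_j$ in the $L^2$ norm. Since $U$ is unitary,
\begin{equation}\label{second}
\mathcal T_j=K\lambda(\psi_j,g_j)-\frac{\lambda^2}2\Big\|\sum_{k=1}^KU^kg_j\Big\|^2+o(\lambda^2).
\end{equation}
With $A_{1,2}=1\mp n/2$, we have $(\psi_j,g_j)=A_j/6\pi$ and
\[
g_1=\frac{r^2K_1}{2\pi}\Big(A_1\cos\phi-\frac n2\cos3\phi\Big),\qquad
g_2=\frac{r^2K_1}{2\pi}\Big(A_2\sin\phi-\frac n2\sin3\phi\Big).
\]
The required Hankel transforms are (\cite{GR}, 6.576.7)
\[
\int_0^\infty r^3K_1(r)J_1(pr)\,dr=\frac{8p}{(1+p^2)^3},\qquad
\int_0^\infty r^3K_1(r)J_3(pr)\,dr=\frac{8p^3}{(1+p^2)^3}.
\]
Parseval's formula, with $y=p^2$, gives
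\[
\Big\|\sum_kU^kg_j\Big\|^2=\frac8\pi\int_0^\infty\frac{y\,dy}{(1+y)^6}F_K(y)\Big(A_j^2+\frac{n^2y^2}4\Big),\qquad
F_K(y)=\frac{\sin^2[K\ell(1+y)/2]}{\sin^2[\ell(1+y)/2]} .
\]
Inserting this into (\ref{second}),
\begin{equation}\label{excess}
\frac{\mathcal T_2}{\mathcal T_1}=R\left[1+24n\lambda I_K+o(\lambda)\right],\qquad
I_K=\int_0^\infty\frac{y\,dy}{(1+y)^6}\,\frac{F_K(y)}K\left(\frac{n^2y^2}{4-n^2}-1\right).
\end{equation}
The factor multiplying $F_K/K$ is continuous, vanishes at $y=0$ and is $\mathcal O(y^{-3})$ at infinity. By Fej\'er's theorem, as $K\to\infty$ the integral $I_K$ tends to $2\pi/\ell$ times the sum of its values at the points $y_\nu=2\pi\nu/\ell-1$, $\nu=1,2,\dots$. Condition (\ref{ell}) says that $y_1>\sqrt{4-n^2}/n$, so every term of this sum is positive. Hence $I_K>0$ for large $K$, and $\mathcal T_2/\mathcal T_1>R$ for small $\lambda$. $\square$

Eq.~(\ref{excess}) displays the mechanism. The leading interference correction suppresses both polarizations, and at large $y$ it affects the weaker one relatively more. A closely spaced stack selects just those values of $y$. The excess obtained here is of first order in $\lambda$; we have not determined how large it can become.

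\section{Summary}\label{sec:sum}

The dipole limit on the net polarization of bremsstrahlung \cite{Bond} extends to the all-order theory of radiation on independent scatterers, and its range of validity can be described as follows.

\noindent(i) In a thick homogeneous medium obeying (A)--(C), the net polarization is at most $N^2/2$, whatever the density, the electron energy and the size of the momentum transfers. The constant is sharp. A measured polarization $\mathtt P_{\rm net}$ thus implies $N^2\ge2|\mathtt P_{\rm net}|$, with no need to solve the LPM equation.

\noindent(ii) In the diffusion regime, the dipole formula (\ref{dip}) is an exact upper bound at every photon energy. The polarization always points along the direction of strongest scattering, and for soft photons it lies between $0.23N^2$ and $0.5N^2$. LPM suppression can reduce the intensity without limit, but it costs little more than a factor of two in polarization.

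\noindent(iii) A periodic stack of foils can exceed $N^2/2$, although all the deflections in it are independent.

Two questions are left open. One is whether $|\mathtt P_0|\le\frac12$ holds for every centrally symmetric cross-section, including those whose preferred axis changes with the momentum transfer. The other is the largest polarization attainable by stratification.

\end{document}
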